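\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}


\title{Absorption doublet and mobility edge in a chain with scale-free disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

Simulations have suggested that the absorption line of a chain with disorder
spectrum $S(k)\sim 1/k^{\alpha}$ splits into a doublet at the Anderson
transition, $\alpha_c=2$. We prove that the splitting occurs elsewhere. For an
infinitely long chain and any magnitude of disorder, the averaged line has a
single peak when $1<\alpha\le 2.1$ and is split when $\alpha\ge 2.2$. An exact
optical marker of $\alpha=2$ is provided instead by the edge of the absorption
band, which is finite only for $\alpha>2$. The disorder-averaged Lyapunov
exponent is an explicit transform of the spectrum, and whenever it vanishes on
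an interval, that interval begins precisely at the blue absorption edge. We
obtain the corresponding phase boundary and the essential singularity at the
edge.

\end{abstract}

\maketitle

Uncorrelated disorder localizes a quasiparticle in one
dimension~\cite{Anderson58,Abrahams79}, but correlations can change this
outcome. De Moura and Lyra considered site energies with the spectrum
$S(k)\sim1/k^{\alpha}$ and found numerically a band of extended states for
$\alpha>\alpha_c=2$~\cite{Moura98}. Finite-size scaling supported this value
and showed that the range of the site energies must also be smaller than the
bandwidth~\cite{Shima04}. The nature of the phase has been debated ever since,
because a potential of fixed variance becomes locally smooth as the chain
grows~\cite{Kantelhardt00,Petersen13,Pires19,Hetenyi26}.

D\'{\i}az, Rodr\'{\i}guez, Dom\'{\i}nguez-Adame and Malyshev proposed to detect
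the transition optically~\cite{Diaz05}. From simulations of $250$ sites and a
two-segment model, they concluded that the absorption line becomes a doublet
when $\alpha$ passes $\alpha_c$, and that the new peak lies just below the lower
mobility edge. The closest later work is that of Khan \emph{et
al.}~\cite{Khan19}. They found that for $\alpha>1$ the averaged spectral
function of a long chain reproduces the distribution of the site energies, and
they observed two peaks at $\alpha=2.5$. To our knowledge, the onset of the
doublet has not been located, and no exact relation between absorption and the
mobility edge has been given. In this work we confine the onset to
$2.1\le\alpha\le2.2$, which excludes $\alpha_c$, and we identify the feature of
the spectrum that does change at $\alpha=2$.

The model is that of Ref.~\onlinecite{Diaz05}, an open chain with an even
number $N$ of sites,
\begin{align}
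{\cal H}&=\sum_{n=1}^{N}\varepsilon_n|n\rangle\langle n|
-\sum_{n=1}^{N-1}\big(|n\rangle\langle n+1|+\text{h.c.}\big),\\
\varepsilon_n&=\sigma C_\alpha\sum_{k=1}^{N/2}a_k
\cos\Big(\frac{2\pi kn}{N}+\phi_k\Big),\quad a_k=k^{-\alpha/2}.
\end{align}
The phases $\phi_k$ are independent and uniform, and
$C_\alpha^2=2/\sum_{k\le N/2}a_k^2$, so that
$\langle\varepsilon_n^2\rangle=\sigma^2$. Angular brackets denote the average
over phases. We assume $\alpha>1$ and let $N\to\infty$ at fixed $\sigma>0$.
Then $\sigma C_\alpha$ tends to $\lambda=\sigma\sqrt{2/\zeta(\alpha)}$, where
$\zeta$ is the Riemann function.

We study two quantities, the absorption spectrum and the mean Lyapunov
exponent,
\begin{align}
A_N(E)&=\frac1N\Big\langle\sum_\nu\Big(\sum_n\psi_{\nu n}\Big)^2
\delta(E-E_\nu)\Big\rangle,\\
\gamma_N(E)&=\frac1N\big\langle\ln\|M_N\cdots M_1\|\big\rangle .
\end{align}
Here $E_\nu$ and $\psi_{\nu n}$ are the eigenvalues and normalized
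eigenfunctions, and
$M_n=\left(\begin{smallmatrix}\varepsilon_n-E&-1\\1&0\end{smallmatrix}\right)$
is the transfer matrix. We show below that $A_N$ converges weakly to a smooth
function $A$, and that $\gamma_N$ converges in $L^1$ on bounded energy intervals
to a continuous function $\gamma$. The results are as follows.

(I) \emph{For every $\sigma$, the line $A(E)$ has a single peak, at $E=-2$, if
$1<\alpha\le2.1$. If $\alpha\ge2.2$, it has at least two peaks, placed
symmetrically about $E=-2$.}

(II) \emph{The absorption band is bounded if and only if $\alpha>2$, and its
blue edge is then $E_b=-2+\lambda\zeta(\alpha/2)$. The exponent $\gamma(E)$
vanishes if and only if $\alpha>2$ and $E_b\le E\le-E_b$. A pass band of positive
width therefore exists exactly when}
\begin{equation}
\alpha>2,\qquad
\sigma<\sigma_c(\alpha)=\frac{\sqrt{2\zeta(\alpha)}}{\zeta(\alpha/2)}.
\label{phase}
\end{equation}

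We begin with the limiting line shape. Let $p$ be the density of
$X=\sum_{k\ge1}a_k\cos\phi_k$. Its Fourier transform is
\begin{equation}
\Phi(t)=J_0(t)\Psi(t),\qquad \Psi(t)=\prod_{k\ge2}J_0(a_kt).
\end{equation}
This decays faster than any power, so $p$ is smooth and even. Then
\begin{equation}
A(E)=\lambda^{-1}p\big((E+2)/\lambda\big).
\label{A}
\end{equation}
Equation~(\ref{A}) is the classical limit of Ref.~\onlinecite{Khan19}; we
include a short proof. The Fourier transform of $A_N$ is the average of
$\langle v_0|e^{-it{\cal H}}|v_0\rangle$, where the vector $v_t$ has components
$N^{-1/2}e^{-it(\varepsilon_n-2)}$. The operator ${\cal H}-\varepsilon+2$ is the
lattice Laplacian with fixed ends. Duhamel's formula therefore gives
\[
\|e^{-it{\cal H}}v_0-v_t\|^2\le\frac{4t^2}{N}
\Big[2+t^2\sum_{n<N}(\varepsilon_{n+1}-\varepsilon_n)^2\Big].
\]
By dominated convergence,
\begin{equation}
\langle(\varepsilon_{n+1}-\varepsilon_n)^2\rangle
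=2\sigma^2C_\alpha^2\sum_{k\le N/2}a_k^2\sin^2\frac{\pi k}{N}\to0 .
\label{flat}
\end{equation}
Since each $\varepsilon_n$ tends in law to $\lambda X$, the transform of $A_N$
tends to $e^{2it}\Phi(\lambda t)$, which proves~(\ref{A}).

Statement (I) is thus a statement about $p$. We call an even density
single-peaked if it is nonincreasing for $x>0$. This property is preserved by
weak limits and by the convolution of two such densities~\cite{Wintner38}.

We need some bounds on $J_0$~\cite{Watson}. Let $j=2.40483$ be its first zero.
The product $J_0(u)=\prod_l(1-u^2/j_l^2)$ over the positive zeros, with
$\sum j_l^{-2}=1/4$ and $\sum j_l^{-4}=1/32$, gives
\begin{equation}
\ln\frac{J_0(bt)}{J_0(bt')}=\frac{b^2(t'^2-t^2)}{4}
+\frac{b^4(t'^4-t^4)}{64}+\cdots
\label{series}
\end{equation}
for $0\le t<t'<j/b$, and all terms are positive. Hence $\Psi(t')/\Psi(t)$
increases with $\alpha$ as long as $a_2t'<j$. Truncating the series bounds
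$J_0(bt')/J_0(bt)$ from above. Since the series divided by $b^2$ increases with
$b$, we also have the lower bound
\begin{equation}
\prod_{k\ge K}\frac{J_0(a_kt')}{J_0(a_kt)}\ge
\left[\frac{J_0(a_Kt')}{J_0(a_Kt)}\right]^{\sum_{k\ge K}a_k^2/a_K^2}.
\label{lower}
\end{equation}
For $b\le1$ and $t\le j$, the product formula and Bernoulli's inequality give
$J_0(bt)\ge(1-t^2/j^2)^{b^2j^2/4}$. Finally, for all $u>0$,
$|J_0(u)|\le\sqrt{2/\pi u}$ and
\begin{equation}
|J_0(u)|\le G(u)=\max\{e^{-u^2/4},0.403\},
\label{G}
\end{equation}
because $|J_0|<0.403$ beyond its first zero.

The first step toward (I) concerns the tails
$Y_K=\sum_{k\ge K}a_k\cos\phi_k$. We claim that $Y_K$ is single-peaked if
$K\ge2$ and $\alpha\le2.1$, or if $K=1$ and $\alpha\le1.6$. In both cases
\[
B=K/(\alpha-1)\ge5/3,\qquad \alpha/K\le1.6 .
\]
Replace all terms with $k\ge M$ by independent Gaussian variables of the same
variance. It suffices to treat these modified sums and let $M\to\infty$. The sum
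starting at $M$ is Gaussian, and we proceed by downward induction on $K$.

In units of $a_K$, the amplitudes of $Y_K$ are $b_n=(1+n/K)^{-\alpha/2}$, with
$n\ge0$. Let $q$ be its density and $\hat q$ the transform. Then $q(x)$ is the
average of the density of $Y_{K+1}$ at $x-\cos\phi_K$. By the induction
hypothesis, $q$ is nonincreasing for $x\ge1$. For $0<x\le1$ we write
$\sinc u=(\sin u)/u$ and obtain
\begin{equation}
-\frac{\pi q'(x)}{x}=\int_0^\infty\! t^2\hat q(t)\sinc(tx)\,dt
\ge(P-Q)\sinc(jx),
\label{PQ}
\end{equation}
where $P=\int_0^jt^2\hat q\,dt$ and $Q=\int_j^\infty t^2|\hat q|\,dt$. Indeed,
$\hat q\ge0$ on $[0,j]$, the function $\sinc$ decreases on $[0,\pi]$, and
$\sinc j>0.27$ exceeds its modulus beyond $\pi$.

To compare $P$ and $Q$, put $F(z)=\min\{1,y(1+z/K)^{-\alpha}\}$ with $y\ge1$.
The trapezoidal rule gives
\begin{equation}
\sum_{n\ge0}F(n)=B\big[1+\alpha(y^{1/\alpha}-1)\big]+\tfrac12+\delta_F .
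\label{trap}
\end{equation}
The function $F$ is first constant and then convex, with $|F'|\le\alpha/K$. Only
the unit cell containing the kink contributes negatively to $\delta_F$, so
$\delta_F\ge-\alpha/8K\ge-0.2$. For $y=1$, convexity gives
$\delta_F\le\alpha/8K$, and hence $\sum b_n^2\le B+0.7$.

The lower bound on $J_0(bt)$ and the upper bound $G(bt)$ both hold for a
Gaussian factor $e^{-b^2t^2/4}$ as well. With $\mu=1.446(B+0.7)$, the lower
bound yields
\begin{equation}
P\ge\int_0^jt^2\Big(1-\frac{t^2}{j^2}\Big)^{\mu}dt
\ge\frac{6.16}{(\mu+3/2)\sqrt{\mu+1}},
\label{P}
\end{equation}
where we used the beta integral and
$\Gamma(\mu+3/2)\le\sqrt{\mu+1}\,\Gamma(\mu+1)$. The upper bound yields
$|\hat q(t)|\le\exp[-\kappa\sum F(n)]$, with $\kappa=-\ln0.403$ and
$y=t^2/4\kappa$. The bracket in~(\ref{trap}) decreases with $\alpha$, so we may
set $\alpha=2.1$ there. Substituting $t=j(1+w)^{1.05}$ and using
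$(1+w)^{0.15}\le1+0.15w$, we find
\begin{align}
Q&\le1.05j^3e^{-0.272-1.381B}\int_0^\infty\!(1+w)^{2.15}e^{-2.38Bw}dw
\nonumber\\
&<4.9\,e^{-1.38B}.
\label{Q}
\end{align}
At $B=5/3$ these bounds give $P>0.59$ and $Q<0.50$. For larger $B$, the
logarithm of the bound~(\ref{P}) falls at a rate below $0.46$, and that
of~(\ref{Q}) at the rate $1.38$. Thus $P>Q$ throughout, and the claim follows.
For $K=1$, Eq.~(\ref{PQ}) also applies to $p$ itself and makes the maximum at
the origin strict. This proves (I) for $\alpha\le1.6$.

We now cross $\alpha_c$ and take $1.6\le\alpha\le2.1$. Because $Y_2$ is
single-peaked, $p$ is nonincreasing for $x\ge1$. For $0<x\le1$ we use Poisson
summation, as is done for similar Bessel products in number
theory~\cite{Rubinstein94}:
\begin{equation}
-\frac{\pi}{x}\sum_{m=-\infty}^{\infty}p'(x+2\pi m)
=\sum_{n\ge1}n^2\Phi(n)\sinc(nx).
\label{poisson}
\end{equation}
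To control the terms with $m\ne0$, consider the first eight harmonics of $X$.
Their density vanishes for $|x|>3.235$. Its transform is at most
$\min\{1,43.1\,t^{-4}\}$ in modulus, so its second derivative is at most $7.2$
in modulus. The remaining harmonics have $\sum_{k\ge9}a_k^2<0.462$. From
$\langle e^{s\cos\phi}\rangle\le e^{s^2/4}$, their sum exceeds $z>0$ with
probability at most $e^{-z^2/0.462}$. Pairing $m$ with $-m$, we see that the
terms with $m\neq0$ contribute at most
\[
2\pi\times7.2\sum_{m\ge1}e^{-(2\pi m-4.235)^2/0.462}<0.0052 .
\]
For $x\le1$ and $n\ge3$ we have
$\sinc x\ge\sinc2x\ge\max\{0.45,|\sinc nx|\}$. Put $r_n=\Psi(n)/\Psi(2)$ and
\begin{equation}
\Delta=J_0(1)r_1+4J_0(2)-\sum_{n\ge3}n^2|J_0(n)r_n| .
\label{Delta}
\end{equation}
Whenever $\Delta>0$, it follows that
\begin{equation}
-\pi p'(x)/x\ge0.45\,\Psi(2)\Delta-0.0052 .
\label{crit}
\end{equation}

\begin{table}[t]
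\caption{Bounds on three intervals of $\alpha$. The weights multiply the
entries of their row in Eq.~(\ref{Delta}), and $4J_0(2)>0.8955$. The last weight
is summed over $n\ge11$.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lrccc}
 & weight & $[1.6,1.9]$ & $[1.9,2.05]$ & $[2.05,2.1]$\\ \hline
$r_1\ge$        & $0.7651$ & 1.79  & 1.59  & 1.549\\
$r_3\le$        & $-2.341$ & 0.346 & 0.430 & 0.4525\\
$r_4\le$        & $-6.355$ & 0.054 & 0.103 & 0.1185\\
$m_5\le$        & $-1.278$ & 0.280 & 0.061 & 0.019\\
$m_6\le$        & $-0.789$ & 0.280 & 0.112 & 0.100\\
$m_7\le$        & $-0.931$ & 0.280 & 0.043 & 0.057\\
$m_8\le$        & $-0.317$ & 0.280 & 0.118 & 0.055\\
$m_9\le$        & $-0.092$ & 0.280 & 0.247 & 0.118\\
$m_{10}\le$     & $-0.146$ & 0.280 & 0.247 & 0.111\\
$m_{n\ge11}\le$ & $-0.110$ & 0.280 & 0.247 & 0.235\\ \hline
$\Delta>$       &          & 0.08  & 0.12  & 0.04\\
$\Psi(2)>$      &          & 0.24  & 0.44  & 0.44
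\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab1} bounds $\Delta$ on three intervals that cover the range. Since
$4a_2<j$, the ratios $r_1$, $r_3$ and $r_4$ are monotonic in $\alpha$ and need
only be evaluated at the upper end of each interval. There we keep the factors
$k=2,3$ exactly and use two terms of~(\ref{series}) for $k\ge4$. For $n\ge5$ we
write $|r_n|\le m_nR_n$. Here $m_n$ is the product over $k=2,3$ of the maxima of
$|J_0(a_kn)|/J_0(2a_k)$ on the interval, and
\[
R_n=\prod_{k\ge4}\max\Big\{0.451,\,
e^{-a_k^2(n^2-4)/4-a_k^4(n^4-16)/64}\Big\}
\]
is evaluated at $\alpha=2.1$. The exponential covers factors whose argument is
below $j$. The constant covers the others, because
$0.403/J_0(2a_k)<0.451$ for $k\ge4$. The weight of $m_n$ is $-n^2|J_0(n)|R_n$.
Comparison of the sum over $k$ with an integral gives
\[
\ln R_n\le-0.796\Big[1.9\Big(\frac{n^2-4}{3.19}\Big)^{1/2.1}-4\Big]
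\]
for $n\ge18$, and these terms add less than $0.005$ to the modulus of the last
weight. The bounds on $\Psi(2)$ follow from~(\ref{lower}) with $K=2$ and $t=0$,
at the lower end of each interval.

All entries of this table and the next are rounded in the unfavorable
direction. They can be checked by hand from the power series of $J_0$ and the
sums $\sum_{k\ge4}a_k^2=0.35779$, $0.25377$, $0.22741$, $0.18371$, $0.16556$,
$0.10056$ and $0.04002$ at $\alpha=1.9$, $2.05$, $2.1$, $2.2$, $2.25$, $2.5$ and
$3$, together with $\sum_{k\ge4}a_k^4=0.00543$ at $\alpha=2.1$. In every column
of Table~\ref{tab1} we have $0.45\Psi(2)\Delta>0.007$. By~(\ref{crit}), $p'<0$
on $(0,1]$, which completes the first half of (I).

For the second half, let $\alpha\ge2.2$. Let $f$ be the convolution of $p$ with
the Gaussian whose transform is $e^{-\eta t^2}$. If $p$ were single-peaked, so
would be $f$, and then $f''(0)\le0$. We show that $f''(0)>0$ for the values of
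$\eta$ in Table~\ref{tab2}. Poisson summation with step $3/2$ gives
\begin{equation}
\pi\sum_{m=-\infty}^{\infty}f''\Big(\frac{4\pi m}{3}\Big)
=-\frac{27}{8}\Psi(3/2)\,T,
\label{T}
\end{equation}
where $T=\sum_{n\ge1}d_n\rho_n$ and
\[
d_n=n^2J_0(3n/2)e^{-9\eta n^2/4},\qquad
\rho_n=\frac{\Psi(3n/2)}{\Psi(3/2)} .
\]
Shifting its Fourier contour by $10$ bounds the modulus of the second
derivative of the Gaussian at $z$ by
\[
\frac{e^{100\eta}(100+1/2\eta)}{2\sqrt{\pi\eta}}\,e^{-10z}
<2.1\times10^4e^{-10z}.
\]
Moreover,
$\ln\langle e^{10X}\rangle\le10(1+a_2+a_3)+25\sum_{k\ge4}a_k^2<22.3$. The terms
with $m\ne0$ thus contribute less than $5\times10^{-4}$ to~(\ref{T}). As
$\Psi(3/2)>0.75$, it is enough to prove $T\le-0.003$.

\begin{table}[t]
\caption{Bounds on $T=d_1+d_2\rho_2+d_3\rho_3+T_{\rm rest}$.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\alpha$ & $[2.2,2.25]$ & $[2.25,2.5]$ & $[2.5,3]$ & $[3,\infty)$\\ \hline
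$\eta$            & 0.005     & 0.01      & 0.04      & 0.05\\
$d_1\le$          & 0.5062    & 0.5005    & 0.4678    & 0.4574\\
$d_2\le$          & $-0.9944$ & $-0.9506$ & $-0.7257$ & $-0.6632$\\
$d_3\le$          & $-2.607$  & $-2.356$  & $-1.283$  & $-1.048$\\
$\rho_2\ge$       & 0.3974    & 0.421     & 0.531     & 0.694\\
$\rho_3\ge$       & 0.0489    & 0.0617    & 0.143     & 0.345\\
$\Psi(3/2)\ge$    & 0.754     & 0.768     & 0.822     & 0.89\\
$T_{\rm rest}\le$ & 0.0125    & 0.032     & 0.079     & $0.907\rho_3$\\ \hline
$T\le$            & $-0.003$  & $-0.013$  & $-0.022$  & $-0.051$
\end{tabular}
\end{ruledtabular}
\end{table}

The quantities $\rho_2$, $\rho_3$ and $\Psi(3/2)$ increase with $\alpha$. We
bound them at the lower end of each interval, using~(\ref{lower}) with $K=4$.
The remainder $T_{\rm rest}=\sum_{n\ge4}d_n\rho_n$ is controlled by the signs of
the Bessel factors and by $|\Psi(t)|\le\prod_{k\ge2}G(a_kt)$. This envelope
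decreases with $t$ and is largest at the upper end of the interval. The four
cases are the following.

(i) On $[2.2,2.25]$, each of the terms $n=4,\dots,7$ contains an odd number of
negative factors and can be dropped. For $n=8$, $n=9$ and $n\ge10$, the envelope
is below $8.8$, $3.6$ and $1.5$ times $10^{-4}$. The corresponding sums of
$|d_n|$ are below $1.49$, $7.01$ and $35$.

(ii) On $[2.25,2.5]$, the terms $n=4,5,7$ are negative. The term $n=6$, with
$|d_6|<1.45$, is positive only if $J_0(9a_3)>0$. In that case
$|\Psi(9)|<0.403\times0.0667\times0.131<0.0036$. For $n=8$, $n=9$ and $n\ge10$,
the envelope is below $55$, $28$ and $15$ times $10^{-4}$, and the sums of
$|d_n|$ are below $0.73$, $2.82$ and $4.6$.

(iii) On $[2.5,3]$, the term $n=5$ is negative. We have $0<d_4<0.572$. Where
$\rho_4$ is positive it increases with $\alpha$, so $\rho_4<0.084$. For $n\ge6$
the envelope is below $0.085$, and $\sum_{n\ge6}|d_n|<0.291$.

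(iv) For $\alpha\ge3$, every factor of $\Psi(9/2)$ exceeds $0.403$. Hence
$|\rho_n|\le\rho_3$ for $n\ge4$, while $\sum_{n\ge4}|d_n|<0.907$.

The last row of Table~\ref{tab2} follows. The even density $p$ is therefore not
monotonic on $x>0$, and it has a pair of maxima away from the origin. This
proves (I).

We turn to the mobility edge. Let $g(z)=\arccosh(|z|/2)$ for $|z|>2$, and
$g(z)=0$ otherwise. This is the decay rate in a uniform chain at the detuning
$z$ from the band center. We claim that
\begin{equation}
\gamma(E)=\langle g(E-\lambda X)\rangle=\int A(E')\,g(E-E'-2)\,dE' .
\label{gamma}
\end{equation}
The first expression is the averaged form of a result familiar from slowly
varying potentials~\cite{DasSarma88}. The second follows from~(\ref{A}) and
shows that the absorption spectrum determines $\gamma$ at every energy.

For the upper bound, cut the product of transfer matrices into blocks of $\ell$
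sites. The sequence $\varepsilon_n$ is stationary. By~(\ref{flat}), the energies
within a block tend in law to a common value $\lambda X$. Also,
$\|M_n\|\le1+|\varepsilon_n-E|$ provides uniform integrability. Letting first
$N\to\infty$ and then $\ell\to\infty$ gives $\limsup\gamma_N(E)\le\gamma(E)$ at
each $E$.

For the lower bound, one entry of the product is $\det({\cal H}-E)$. Thus
$\gamma_N(E)$ is at least the average of $\ln|E-E'|$ over the mean density of
states~\cite{Thouless72}. A diagonal element of ${\cal H}^m$ involves only sites
within distance $m$. The moments of the density of states therefore converge to
those of $\lambda X-2\cos\theta$, with $\theta$ uniform and independent of $X$.
This law is sub-Gaussian, so the convergence is also weak. The average of
$\ln|z+2\cos\theta|$ over $\theta$ is $g(z)$. Integration against a continuous
energy window removes the singularity of the logarithm, and the lower bound then
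converges to the integral of $\gamma$ against that window. Together with the
upper bound, this proves~(\ref{gamma}) in $L^1$ on bounded intervals.

Now $X$ exceeds $x$ with positive probability if and only if $x<\sum_ka_k$.
Indeed, any finite number of cosines can all be close to one, and the remaining
sum is symmetric. The series $\sum_ka_k$ diverges for $\alpha\le2$ and equals
$\zeta(\alpha/2)$ for $\alpha>2$. This gives the extent of the absorption band.
By~(\ref{gamma}), $\gamma(E)=0$ if and only if $|E-\lambda X|\le2$ almost
surely, that is, $|E|+\lambda\sum_ka_k\le2$. Statement (II) follows.

The approach to the edge is fixed by the absorption too. Assume~(\ref{phase}),
and let $W(\delta)$ be the integral of $A$ from $E_b-\delta$ to $E_b$. For any
$0<\beta<1$, Eq.~(\ref{gamma}) gives
\[
g(2+\beta\delta)\,W\big((1-\beta)\delta\big)\le\gamma(E_b-\delta)
\le g(2+\delta)\,W(\delta).
\]
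Put $Z=\zeta(\alpha/2)-X\ge0$. Comparing a monotonic sum with its integral, we
have, as $s\to\infty$,
\[
-\ln\langle e^{-sZ}\rangle=\sum_k\big[sa_k-\ln I_0(sa_k)\big]\sim
c\,s^{2/\alpha},
\]
where $c=\int_0^\infty[x^{-\alpha/2}-\ln I_0(x^{-\alpha/2})]\,dx$. De Bruijn's
Tauberian theorem~\cite{BGT} states that, for $0<\omega<1$, the behavior
$-\ln\langle e^{-sZ}\rangle\sim cs^{\omega}$ is equivalent to
\[
-\ln{\rm Prob}(Z\le z)\sim(1-\omega)
\big(c\,\omega^{\omega}z^{-\omega}\big)^{1/(1-\omega)},\quad z\to0 .
\]
Taking $\omega=2/\alpha$, and letting $\delta\to0$ and then $\beta\to0$, we
obtain
\begin{align}
\ln\gamma(E_b-\delta)&\sim\ln W(\delta)\nonumber\\
&\sim-\frac{\alpha-2}{2}\Big(\frac{2c}{\alpha}\Big)^{\frac{\alpha}{\alpha-2}}
\Big(\frac{\lambda}{\delta}\Big)^{\frac{2}{\alpha-2}} .
\label{edge}
\end{align}
The length $1/\gamma$ thus diverges faster than any power of $1/\delta$. Tails
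of such random series in the unbounded case, $\alpha\le2$, are studied in
Ref.~\onlinecite{Iksanov23}.

Statements (I) and (II) show that the doublet is neither necessary nor
sufficient for a pass band. At $\alpha=2.1$ and $\sigma<0.085$ there is a pass
band but only one peak. At $\alpha\ge2.2$ and $\sigma>2$ the line is split, but
there is no pass band. In the latter case the site energies of every long sample
span more than the bandwidth $4$, since their range is at least twice their
standard deviation.

The scope of these results should be kept in mind. They concern averages over
disorder. A single sample is free of barriers in its own window, from
$\max\varepsilon_n-2$ to $\min\varepsilon_n+2$, and the pass band in (II) is the
part common to almost all samples. It is in general narrower than the window in
which typical samples transmit, and $\gamma$ can be positive owing to rare
samples. We make no claim about the extent of individual eigenstates. Nor have
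we proved that the line shape changes only once between $\alpha=2.1$ and $2.2$,
or that the split line has exactly two peaks. The leading terms
of~(\ref{poisson}) suggest that $p''(0)$ changes sign near $\alpha=2.13$, but
this value is only an estimate.

In summary, the averaged absorption line of a long chain with scale-free
disorder keeps a single peak up to $\alpha=2.1$ and is split from $\alpha=2.2$
on. This establishes the doublet reported in Ref.~\onlinecite{Diaz05} and shows
that its onset is close to, but different from, $\alpha_c=2$. What happens
exactly at $\alpha=2$ is that the absorption band acquires a finite edge. For
disorder weaker than $\sigma_c(\alpha)$, its blue edge is the lower mobility edge
of the mean Lyapunov exponent, and the absorption just below it gives the
divergence of the localization length to logarithmic accuracy.

\end{document}
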